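\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{On terraces of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bailey conjectured in 1984 that every finite group has a terrace, apart from the elementary abelian $2$-groups of order at least $4$. We prove the conjecture for all solvable groups. The proof uses two tools. A \emph{two-cycle system} is a list of orthomorphisms whose composition has exactly two cycles, and we construct one in every solvable group with non-cyclic Sylow $2$-subgroups. A \emph{gadget} is a path through the complement of a subgroup that can replace one edge in a terrace of that subgroup. We turn two-cycle systems into gadgets for subgroups of index four, and for subgroups of odd index that are not normal. It follows that every solvable group outside Bailey's list of exceptions gives a quasi-complete Latin square, and that the conjecture holds for all groups of order less than $672$. The first open order was $256$.
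\end{abstract}

\noindent\textit{Keywords:} Terraces, Bailey's conjecture, Solvable groups, Orthomorphisms, Quasi-complete Latin squares.

\noindent\textit{MSC 2020:} 20D60, 05B15, 05C25, 20D10.

\section{Introduction}
A \emph{terrace} of a group $G$ of order $n$ is an ordering $a_1,\ldots,a_n$ of its elements such that the list
\[
a_1^{-1}a_2,\quad a_2^{-1}a_3,\quad\ldots,\quad a_{n-1}^{-1}a_n
\]
contains each involution once, and contains exactly two terms from $\{g,g^{-1}\}$ whenever $g^2\neq e$. A group with a terrace is \emph{terraced}. For instance, the dihedral group $\langle r,s\mid r^3=s^2=e,\ srs=r^{-1}\rangle$ has the terrace
\[
e,\ r,\ r^2s,\ r^2,\ rs,\ s,
\]
whose list of quotients is $r,\ rs,\ s,\ r^2s,\ r$. A group is \emph{sequenceable} if it has a terrace whose quotients are all distinct \cite{Gordon}.

Terraces were defined by Bailey \cite{Bailey} for use in the design of experiments. She showed that a terrace makes the Latin square $(a_i^{-1}a_j)$ \emph{quasi-complete}: any two distinct symbols are neighbours twice within rows and twice within columns. Call a group \emph{exceptional} if it is isomorphic to $\Z_2^m$ with $m\geq2$. Such a group has no terrace, since the quotients would multiply to $e$ and force $a_1=a_n$. \emph{Bailey's conjecture} says that every other finite group is terraced. The history of the problem is told in the survey \cite{Survey}. We will use the following known cases.

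\begin{theorem}\label{th:known}
The following groups are terraced.
\begin{enumerate}
\item Abelian groups that are not exceptional \cite{OW15}.
\item Non-abelian dihedral groups \cite{Bailey,Isbell,Li}.
\item Non-abelian $2$-groups with a cyclic subgroup of index $2$. Besides dihedral groups, these are the quaternion groups \cite{AI93,Bailey} and the semidihedral and modular groups \cite{OW13}.
\item Non-abelian groups of order at most $511$ other than $256$ and $384$, and $\mathrm{PSL}(2,11)$ \cite{Small}.
\end{enumerate}
\end{theorem}

The main inductive tool so far is due to Anderson and Ihrig.

\begin{theorem}[\cite{AI92,AI93}]\label{th:AI}
Let $N$ be a normal subgroup of $G$. If $|N|$ is odd and $G/N$ is terraced, or if $|G/N|$ is odd and $N$ is terraced, then $G$ is terraced.
\end{theorem}

This says nothing about $2$-groups, or about groups such as $S_4$. Ollis and Willmott \cite{OW13} handled certain extensions by a central $\Z_2^2$, starting from terraces with additional properties. In a different direction, M\"uyesser and Pokrovskiy \cite{MP} proved by probabilistic methods that all sufficiently large non-abelian groups are sequenceable. Thus Bailey's conjecture has at most finitely many counterexamples, but no explicit bound on their order is given. Our main result is that none of them is solvable.

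\begin{theorem}\label{th:main}
A finite solvable group is terraced if and only if it is not an elementary abelian $2$-group of order at least $4$.
\end{theorem}

The proof is constructive, and it uses neither \cite{MP} nor the computer search behind Theorem \ref{th:known}(4).

Our starting point is the work of Pastine and Soldera Ruiz \cite{PS} on $R$-sequences of groups of odd order, which builds on that of Alspach, Kreher and Pastine \cite{AKP}. Recall that a permutation $\theta$ of a group is an \emph{orthomorphism} if $x\mapsto x^{-1}\theta(x)$ is a permutation too. The idea in \cite{PS} is to join the cosets of a normal subgroup by orthomorphisms, to control the cycles of their composition by a separate induction, and then to bring in the subgroup itself with a gadget that moves a few arcs. We keep this plan and make three changes for even order. We ask the composition to have two cycles instead of one. Our gadgets need no commuting coset representatives. Finally, we work with subgroups that need not be normal, by using orthomorphisms of the intersections of their conjugates. We need two published facts about orthomorphisms.

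\begin{theorem}\label{th:ortho}
Let $K$ be a non-cyclic $2$-group.
\begin{enumerate}
\item $K$ has an orthomorphism \cite{HP}.
\item If $K$ is abelian, then it has an orthomorphism that fixes $e$ and permutes the other elements in a single cycle \cite{AKP,Headley}.
\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} states our constructions and deduces Theorem \ref{th:main} from them. Section \ref{sec:systems} produces the orthomorphisms. Section \ref{sec:graphs} describes two ways of moving edges, which are used in Section \ref{sec:gadgets} to build the gadgets and in Section \ref{sec:exceptional} to deal with exceptional subgroups. Section \ref{sec:conclusions} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
All groups are finite, and $x^g=g^{-1}xg$. We work with graphs whose vertices are elements of $G$, and we allow parallel edges. The \emph{label} of an arc $x\to y$ is $x^{-1}y$. Left multiplication preserves labels. A graph \emph{realizes} a set $S\subseteq G$ if its edges can be oriented so that their labels are the elements of $S$, each occurring once. A terrace is then a Hamilton path on $G$ that realizes $G\setminus\{e\}$.

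The first ingredient plays the role of the odd cycle index of \cite{PS}.

\begin{definition}
A \emph{two-cycle system} of length $\ell$ for a group $K$ is a list $(\theta_1,\ldots,\theta_\ell)$ of orthomorphisms of $K$ such that $\theta_\ell\circ\cdots\circ\theta_1$ has exactly two cycles. A fixed point counts as a cycle.
\end{definition}

\begin{theorem}\label{th:systems}
\begin{enumerate}
\item A solvable group with non-cyclic Sylow $2$-subgroups has a two-cycle system of every even length $\ell\geq4$.
\item A $2$-group with non-cyclic centre has a two-cycle system of length $3$.
\end{enumerate}
\end{theorem}

The second ingredient carries a terrace from a subgroup to the whole group.

\begin{definition}
A \emph{gadget} for a subgroup $H$ of $G$ is a path with distinct ends $u,u'\in H$ whose set of interior vertices is $G\setminus H$, and which realizes $(G\setminus H)\cup\{u^{-1}u'\}$.
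\end{definition}

\begin{lemma}\label{lem:insert}
If $H$ is terraced and has a gadget in $G$, then $G$ is terraced.
\end{lemma}
\begin{proof}
A terrace of $H$ has an edge that can be oriented with label $u^{-1}u'$. After a left multiplication this edge is $\{u,u'\}$. Replace it by the gadget.
\end{proof}

We build gadgets in two situations. To describe the second, say that $H$ \emph{complements the odd factor} $V=W/M$ of $G$ if $M<W$ are normal subgroups of $G$, the group $V$ is elementary abelian of odd order, $G=HW$ and $H\cap W=M$. We write $V$ additively. The group $H$ acts on it by conjugation.

\begin{theorem}[Index Four Gadget]\label{th:four}
Let $H$ be a normal subgroup of $G$ with $G/H\cong\Z_2^2$. If $H$ has a two-cycle system of length $3$, then $H$ has a gadget in $G$.
\end{theorem}

\begin{theorem}[Odd Index Gadget]\label{th:odd}
Let $H$ complement an odd factor $V$ of a solvable group $G$. Suppose that some $k\in H$ acts on $V$ as $v\mapsto-v$, and that $H$ contains a non-cyclic normal $2$-subgroup of $G$. Then $H$ has a gadget in $G$.
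\end{theorem}

Lemma \ref{lem:insert} does not apply when $H$ is exceptional. The next theorem covers the cases in which our induction meets such a subgroup.

\begin{theorem}\label{th:exceptional}
A non-abelian group $G$ is terraced in each of the following cases, where $p$ is an odd prime.
\begin{enumerate}
\item $G$ has an exceptional normal subgroup $H$ with $G/H\cong\Z_2^2$.
\item $G$ has an exceptional normal subgroup $H$ of index $p$.
\item $G=D\times M$, where $D$ is dihedral of order $2p$ and $M$ is exceptional.
\end{enumerate}
\end{theorem}

Two lemmas of standard group theory supply the subgroups.

\begin{lemma}\label{lem:complement}
If $G$ is solvable and is not a $2$-group, then some subgroup $H$ complements an odd factor $W/M$ of $G$, where $W/M$ is a chief factor and $H/M$ is a $2$-group.
\end{lemma}
\begin{proof}
Let $W$ be the smallest normal subgroup such that $G/W$ is a $2$-group, and let $W/M$ be a chief factor of $G$. It is elementary abelian, and its order is odd by the choice of $W$. Take $H=MP$, where $P$ is a Sylow $2$-subgroup of $G$.
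\end{proof}

\begin{lemma}\label{lem:twogroups}
Let $G$ be a non-abelian $2$-group with no cyclic subgroup of index $2$. Then $G$ has a normal subgroup $H$ with non-cyclic centre such that $G/H\cong\Z_2^2$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the Frattini subgroup of $G$. It is enough to find a normal subgroup $U\cong\Z_2^2$ with $|G:U\Phi|\geq4$. Indeed, $C_G(U)$ has index at most $2$ and so contains $U\Phi$, and any $H$ of index $4$ with $U\Phi\leq H\leq C_G(U)$ will do.

Suppose that $\Phi$ is not cyclic. Let $N$ be minimal among the non-cyclic normal subgroups of $G$ contained in $\Phi$. It has a subgroup $C$ of index $2$ that is normal in $G$, and $C$ is cyclic. If $|C|=2$, take $U=N$. Otherwise the subgroup of order $4$ in $C$ has a centralizer of index at most $2$ in $G$, so it is central in $N$. Hence $N$ is not dihedral, semidihedral or quaternion. By \cite[Theorem 5.4.4]{Gorenstein}, $N$ is modular or isomorphic to $C\times\Z_2$. In both cases its involutions generate a characteristic subgroup $U\cong\Z_2^2$.

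Suppose that $\Phi$ is cyclic. It is non-trivial and generated by squares, so $\Phi=\langle x^2\rangle$ for some $x$. As $\langle x\rangle$ has index at least $4$, we get $|G:\Phi|\geq8$. By \cite[Theorem 5.4.10]{Gorenstein}, $G$ has a non-cyclic abelian normal subgroup, and hence a normal subgroup $U\cong\Z_2^2$. If $U\cap\Phi\neq\{e\}$ we are done. Otherwise $U$ is central, and we replace it by the group generated by one of its involutions and the involution of $\Phi$.
\end{proof}

Assuming the four theorems above, we can prove the main result.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $G$ be solvable and not exceptional. We use induction on $|G|$. By Theorem \ref{th:known}(1) we may assume that $G$ is not abelian.

\emph{Case 1: $G$ is a $2$-group.} By Theorem \ref{th:known}(3) we may assume that Lemma \ref{lem:twogroups} applies and gives a subgroup $H$. If $H$ is exceptional, use Theorem \ref{th:exceptional}(1). Otherwise $H$ is terraced by induction, and it has a gadget by Theorems \ref{th:systems}(2) and \ref{th:four}. Lemma \ref{lem:insert} finishes this case.

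\emph{Case 2: $G$ has a minimal normal subgroup $V$ of odd order.} By induction and Theorem \ref{th:AI} we may assume that $G/V$ is exceptional. Then $G=V\rtimes P$ with $P$ exceptional. The elements of $P$ have a common eigenvector in $V$, so $V$ has prime order $p$. The action is non-trivial, so $G=D\times M$ with $D$ dihedral of order $2p$ and $M=C_P(V)\neq\{e\}$. If $|M|=2$ then $G$ is dihedral and Theorem \ref{th:known}(2) applies. Otherwise use Theorem \ref{th:exceptional}(3).

\emph{Case 3: neither of the above.} The Fitting subgroup $F$ is then a $2$-group, and $C_G(F)\leq F$ because $G$ is solvable. The automorphism group of a cyclic $2$-group is a $2$-group, while $G$ is not, so $F$ is not cyclic. Take $H$ and $V=W/M$ from Lemma \ref{lem:complement}. The index of $H$ is odd, so $F\leq H$.

If $H$ acts trivially on $V$, then it is normal of odd prime index. We finish by Theorem \ref{th:exceptional}(2) if $H$ is exceptional, and by induction and Theorem \ref{th:AI} if it is not.

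Otherwise $H/C_H(V)$ is a non-trivial $2$-group acting faithfully and irreducibly on $V$. The eigenspaces of a central involution of this group are invariant, so that involution acts as $v\mapsto-v$. By Theorem \ref{th:odd}, $H$ has a gadget. If $H$ were abelian, then $H\leq C_G(F)\leq F$, so $H$ would be normal and would act trivially on $V$. Hence $H$ is not exceptional, and induction and Lemma \ref{lem:insert} give a terrace of $G$.
\end{proof}

\begin{corollary}
Every solvable group that is not exceptional has a quasi-complete Cayley table.
\end{corollary}

\begin{corollary}
Bailey's conjecture holds for all groups of order less than $672$.
\end{corollary}
\begin{proof}
Only non-solvable groups remain, and in this range their orders are multiples of $60$ or $168$. By Theorem \ref{th:known}(4) we may assume that $|G|\in\{540,600,660\}$ and that $A_5$ is a composition factor. The solvable radical then has order $5$, $9$, $10$ or $11$. So $G$ has a normal subgroup of odd order whose quotient is non-abelian of order at most $120$. Apply Theorems \ref{th:known}(4) and \ref{th:AI}.
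\end{proof}

\section{Proof of Theorem \ref{th:systems}}\label{sec:systems}
If $\theta$ is an orthomorphism of $K$ and $a\in K$, then $\theta^{-1}$, $x\mapsto\theta(x)a$ and $x\mapsto\theta(xa)$ are orthomorphisms. In particular, a two-cycle system can be made longer by appending $\theta,\theta^{-1}$.

We picture a list of permutations $(\theta_1,\ldots,\theta_\ell)$ of $K$ as the digraph on $K\times\Z_\ell$ with arcs $(x,i)\to(\theta_i(x),i+1)$. The arcs given by $\theta_i$ form \emph{layer} $i$. The cycles of this digraph correspond to those of $\theta_\ell\circ\cdots\circ\theta_1$, and each of them meets every layer.

We begin by placing a two-cycle system on cosets. The freedom to choose the representatives will be used several times.

\begin{lemma}\label{lem:place}
Let $K\leq G$ have a two-cycle system $(\theta_1,\ldots,\theta_\ell)$ with $\ell\geq2$. Let $Z_i=Kc_i$, for $i\in\Z_\ell$, be right cosets, with disjoint copies taken if a coset is repeated. Draw the arcs
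\[
xc_i\to\theta_i(x)c_{i+1}\qquad(x\in K,\ i\in\Z_\ell).
\]
\begin{enumerate}
\item These arcs form exactly two cycles. The labels of the arcs from $Z_i$ to $Z_{i+1}$ are the elements of $Z_i^{-1}Z_{i+1}$, each occurring once.
\item Suppose that for some values of $i$ we prescribe an arc from $Z_i$ to $Z_{i+1}$, and that no $Z_j$ meets two prescribed arcs. Then the $c_i$ can be chosen so that all the prescribed arcs are drawn, each on whichever of the two cycles we wish.
\end{enumerate}
\end{lemma}
\begin{proof}
The digraph is a copy of the digraph of the system, and the labels are $c_i^{-1}x^{-1}\theta_i(x)c_{i+1}$. This gives (1). To obtain a prescribed arc $z\to z'$ from $Z_i$ to $Z_{i+1}$, pick $(x,i)$ on the desired cycle and put $c_i=x^{-1}z$ and $c_{i+1}=\theta_i(x)^{-1}z'$. No representative is specified twice.
\end{proof}

\begin{lemma}\label{lem:klein}
Let $M$ be normal in $K$ with $K/M\cong\Z_2^2$, and let $\ell\geq2$. If $M$ has a two-cycle system of length $2\ell$, then $K$ has one of length $\ell$.
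\end{lemma}
\begin{proof}
Identify $K/M$ with the additive group of $\F_4$, and choose $\lambda_1,\ldots,\lambda_\ell\in\F_4\setminus\{0,1\}$ with product $1$. The maps $\psi_i(x)=\lambda_ix$ for $i<\ell$ and $\psi_\ell(x)=\lambda_\ell x+1$ are orthomorphisms with composition $x\mapsto x+1$. Write $\lambda=\lambda_1$, so that $\lambda^2=\lambda+1$. The digraph of $(\psi_1,\ldots,\psi_\ell)$ consists of two cycles of length $2\ell$. One of them, $C$, contains $(0,1)$ and $(1,1)$. The other, $C'$, contains $(\lambda,1)$ and $(\lambda^2,1)$.

Apply Lemma \ref{lem:place} to the cosets of $M$ along $C$, and again along $C'$. We get a digraph on $K\times\Z_\ell$ with two cycles $C_1,C_2$ over $C$ and two cycles $C_1',C_2'$ over $C'$. Since each $\psi_i$ is an orthomorphism, each layer is an orthomorphism of $K$.

Choose $g,x,y\in K$ in the cosets $1,\lambda,\lambda^2$ respectively. The arcs
\[
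e\to e,\qquad x\to y,\qquad g\to gy,\qquad gx\to g
\]
lie over the four different arcs of $\psi_1$. By Lemma \ref{lem:place}(2) we may assume that they belong to layer $1$, and lie on $C_1,C_1',C_2,C_1'$ respectively. Replace them by
\[
e\to y,\qquad x\to e,\qquad g\to g,\qquad gx\to gy.
\]
Both lists have the labels $e,\ x^{-1}y,\ y,\ x^{-1}$, so layer $1$ is still an orthomorphism. Exchanging the heads of the first two arcs joins $C_1$ to $C_1'$. Exchanging the heads of the last two joins the result to $C_2$. Exactly two cycles remain.
\end{proof}

To pass an odd factor we use a special ordering of its elements. It is an instance of the starter-translate terraces of Anderson and Ihrig \cite{AI92}.

\begin{lemma}\label{lem:sigma}
An elementary abelian group $V$ of odd order has an orthomorphism $\sigma$ such that $\sigma^2$ is the identity and $v\mapsto-\sigma(v)$ is a single cycle. For $V=\Z_p$ we can take $\sigma(x)=1-x$.
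\end{lemma}
\begin{proof}
This is clear for the trivial group. If $\sigma_1$ works for $V_1$, define $\sigma$ on $V_1\times\Z_p$ by
\[
\sigma(v,x)=\begin{cases}(-v,\,1-x)&\text{if }x\neq1/2,\\ (\sigma_1(v),\,1/2)&\text{if }x=1/2.\end{cases}
\]
Its square is the identity, and its differences $(-2v,1-2x)$ and $(\sigma_1(v)-v,0)$ are all distinct. The map $-\sigma$ subtracts $1$ from the second coordinate, and its $p$th power acts as $-\sigma_1$ on the first. So it is a single cycle.
\end{proof}

Now let $H$ complement an odd factor $V=W/M$ of order $q$. The maps $v\mapsto-v$ and $\sigma$ are orthomorphisms of order $2$, so each has one fixed point. They generate a transitive group. Their transpositions therefore form a path $v_0=0,v_1,\ldots,v_{q-1}$ through $V$, where
\[
v_j=\sigma(v_{j-1})\text{ for odd }j,\qquad v_j=-v_{j-1}\text{ for even }j,\qquad \sigma(v_{q-1})=v_{q-1}.
\]
Here and below, ``odd $j$'' and ``even $j$'' refer to $1\leq j\leq q-1$. Put $d_j=v_j-v_{j-1}$. As both maps are orthomorphisms, the elements $\pm d_j$ with $j$ odd cover $V\setminus\{0\}$ exactly once, and so do those with $j$ even. Hence there is a bijection $j\mapsto j'$ from odd to even indices with $d_{j'}=\pm d_j$.

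For each odd $j$ choose any $u_j\in W$ in the coset $d_j$, and put $u_{j'}=u_j^{\pm1}$ with the matching sign. Let $g_0=e$ and $g_j=g_{j-1}u_j$. Then $g_j$ lies in the coset $v_j$, so the $g_j$ represent both the left and the right cosets of $H$. We call $g_0,\ldots,g_{q-1}$ a \emph{balanced transversal}. Its key property is that
\begin{equation}\label{eq:balance}
\{u_j,u_j^{-1}: j\text{ odd}\}=\{u_j,u_j^{-1}: j\text{ even}\}.
\end{equation}

The first step of the next proof is a form of the way Hall and Paige \cite{HP} extend a complete mapping from a subgroup. We add control of the cycles.

\begin{lemma}\label{lem:cover}
Let $H$ complement an odd factor $V=W/M$ of $K$, and let $\ell\geq4$ be even. If $H$ has a two-cycle system of length $\ell$, then so does $K$.
\end{lemma}
\begin{proof}
Take a balanced transversal and write $s(v_j)=g_j$. Every element of $K$ is uniquely of the form $hs(v)$ with $h\in H$ and $v\in V$. For an orthomorphism $\theta$ of $H$, define a permutation of $K$ by
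\[
\widehat\theta\big(hs(v)\big)=\theta(h)\,s(-v^b),\qquad\text{where }b=h^{-1}\theta(h).
\]
The corresponding label is $s(v)^{-1}b\,s(-v^b)$, which lies in $b\,s(-2v^b)M$. The label determines $bW$, and hence $bM$. It then determines $-2v^b$, and hence $v^b$ and $v$, because $M$ acts trivially on $V$. Cancelling $s(v)^{-1}$ and $s(-v^b)$ gives $b$, which determines $h$. So $\widehat\theta$ is an orthomorphism.

Let $(\theta_1,\ldots,\theta_\ell)$ be a two-cycle system for $H$. Mark an arc in layer $1$ on one cycle, and an arc in layer $3$ on the other. We may assume that both marked arcs have label $e$. For the first, replace $\theta_1$ and $\theta_2$ by $x\mapsto\theta_1(x)a$ and $x\mapsto\theta_2(xa^{-1})$ for a suitable $a\in H$. For the second, do the same with $\theta_3$ and $\theta_4$.

In the digraph of $(\widehat\theta_1,\ldots,\widehat\theta_\ell)$, the arcs over a marked arc $h\to h$ are $hs(v)\to hs(-v)$ for $v\in V$. For both marked arcs, replace these by $hs(v)\to hs(\sigma(v))$. The old labels are $e$ and the $u_j^{\pm1}$ with $j$ even. The new ones are $e$ and the $u_j^{\pm1}$ with $j$ odd. By \eqref{eq:balance}, every layer is still an orthomorphism.

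Consider one of the two cycles for $H$, and let its labels be $b_1=e,b_2,\ldots,b_n$, starting at the marked arc. Then $b_2\cdots b_n=e$, and $n$ is even because $\ell$ is. Going once around it changes the coordinate $v$ into
\[
(-1)^{n-1}\sigma(v)^{b_2\cdots b_n}=-\sigma(v).
\]
By Lemma \ref{lem:sigma}, exactly one cycle lies over it. So the new digraph has two cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:systems}]
Call the group $K$. We prove (1) by induction on $|K|$, for all even $\ell\geq4$ at once. If $K$ is not a $2$-group, the subgroup given by Lemma \ref{lem:complement} contains a Sylow $2$-subgroup, and we apply induction and Lemma \ref{lem:cover}.

Let $K$ be a non-cyclic $2$-group. If it is abelian, take $f$ from Theorem \ref{th:ortho}(2). Since $|K|-1$ is odd, $(f,f)$ is a two-cycle system. If $K$ has a cyclic subgroup $\langle a\rangle$ of index $2$, take $\theta$ from Theorem \ref{th:ortho}(1). Then $\theta^{-1}$ followed by $x\mapsto\theta(x)a$ is the map $x\mapsto xa$, which has two cycles. In both cases we lengthen the system to length $\ell$. In the remaining case, Lemma \ref{lem:twogroups} gives a non-cyclic normal subgroup $M$ with $K/M\cong\Z_2^2$, and we apply induction and Lemma \ref{lem:klein}.

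For (2), if $K$ is abelian use $(f,f,f^{-1})$. If $K$ is not abelian, a cyclic subgroup of index $2$ would contain the centre, so there is none. The subgroup given by Lemma \ref{lem:twogroups} has a two-cycle system of length $6$ by (1), and Lemma \ref{lem:klein} applies.
\end{proof}

\section{Two operations on graphs}\label{sec:graphs}
The first operation links many cycles into a gadget. Arrange the left cosets of $H$ as columns in the order of a balanced transversal, and group the columns after $H$ in consecutive pairs. Suppose that each pair is covered by two cycles. We walk away from $H$ through one cycle of each pair, and come back through the other.

\begin{lemma}\label{lem:ladder}
Let $H$ complement an odd factor of $G$, let $g_0,\ldots,g_{q-1}$ be a balanced transversal, and let $k\in H\setminus\{e\}$. For each even $j$, let $F_j$ be a union of two disjoint cycles with vertex set $g_{j-1}H\cup g_jH$. Suppose that one cycle contains an edge $\{g_{j-1},g_j\}$, that the other contains an edge $\{g_{j-1}k,g_jk\}$, and that the union of the $F_j$ realizes $G\setminus H$.

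Delete these two edges for each even $j$. Add the edges $\{g_{j-1},g_j\}$ and $\{g_{j-1}k,g_jk\}$ for each odd $j$, and add $\{g_{q-1},g_{q-1}k\}$. The result is a gadget for $H$ with ends $e$ and $k$.
\end{lemma}
\begin{proof}
The deletions turn each cycle into a path. Writing $\leadsto$ for these paths, the new graph is the path
\[
e=g_0,\ g_1\leadsto g_2,\ \ldots,\ g_{q-2}\leadsto g_{q-1},\quad g_{q-1}k\leadsto g_{q-2}k,\ \ldots,\ g_2k\leadsto g_1k,\ g_0k=k.
\]
The two edges with index $j$ have labels $u_j^{\pm1}$ and $k^{-1}u_j^{\pm1}k$. So the edges added at an odd index $j$ can be oriented to carry the labels of the edges deleted at $j'$. The last added edge has label $k$.
\end{proof}

The second operation replaces Lemma \ref{lem:insert} when $H$ is exceptional. Call an automorphism of such a group a \emph{Singer cycle} if it permutes the non-identity elements in a single cycle. A Singer cycle fixes only $e$, so it is an orthomorphism. Multiplication by a primitive element of the field of order $|H|$ is an example. Any two distinct non-identity elements $h,h'$ are linearly independent, so some conjugate of this example is a Singer cycle that sends $h$ to $h'$.

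\begin{lemma}\label{lem:open}
Let $H\leq G$ be exceptional, and suppose that it has a gadget with ends $u,u'$. If some edge $\{x,y\}$ of the gadget satisfies $xy^{-1}x\in H\setminus\{u,u'\}$, then $G$ is terraced.
\end{lemma}
\begin{proof}
Put $z=xy^{-1}x$, and take a Singer cycle $f$ with $f(z^{-1}u)=z^{-1}u'$. The arcs $zh\to zf(h)$ for $h\in H\setminus\{e\}$ form a cycle on $H\setminus\{z\}$. This cycle realizes $H\setminus\{e\}$ and contains $u\to u'$. Replacing that arc by the gadget gives a cycle on $G\setminus\{z\}$ that realizes $G\setminus\{e\}$. Now delete $\{x,y\}$ and add $\{x,z\}$. This gives a Hamilton path, and it is a terrace because $x^{-1}z=y^{-1}x$.
\end{proof}

\section{Proofs of Theorems \ref{th:four} and \ref{th:odd}}\label{sec:gadgets}

\begin{proof}[Proof of Theorem \ref{th:four}]
Let $Z_1,Z_2,Z_3$ be the cosets other than $H$, in any order, and let $(\theta_1,\theta_2,\theta_3)$ be a two-cycle system for $H$. For any representatives $c_i\in Z_i$, Lemma \ref{lem:place} gives two directed cycles that cover $G\setminus H$ and use each label in $G\setminus H$ once. We choose the representatives so that three of the arcs can be moved.

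Pick $s,t\in H$ such that $(s,3)$ and $(t,3)$ lie on different cycles of the system. Put $r=\theta_2^{-1}(s)$ and $r'=\theta_3(t)$. Pick $w\in Z_3$. Since $w^2\in H$ and $\theta_1$ is an orthomorphism, there is $\xi\in H$ such that $\eta=\theta_1(\xi)$ satisfies
\[
\xi^{-1}\eta=(r')^{-1}w^2r.
\]
Let $g=wr\eta^{-1}\in Z_3$. Take any $c_1\in Z_1$ and $c_3\in Z_3$, and let $c_2=r^{-1}g\xi c_1\in Z_2$. Define
\begin{equation}\label{eq:four}
x=\xi c_1,\qquad y=\eta c_2,\qquad u=g^{-1}tc_3,\qquad u'=g^{-1}sc_3.
\end{equation}
Then $u$ and $u'$ are distinct elements of $H$. Also $gx=rc_2$, and
\[
gy=(g\eta r^{-1})\,g\,\xi c_1=w^2r\eta^{-1}\xi c_1=r'c_1.
\]
So the two cycles contain the arcs
\[
x\to y,\qquad gx\to gu',\qquad gu\to gy,
\]
and the last two of these lie on different cycles. Replace those two by $gx\to gy$ and $gu\to gu'$. This gives a single cycle on $G\setminus H$, which still contains $x\to y$. Delete $x\to y$, and add $u\to y$ and $x\to u'$. We obtain a path from $u$ to $u'$ through all of $G\setminus H$.

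The deleted arcs have labels $x^{-1}y$, $x^{-1}u'$ and $u^{-1}y$. The added arcs have these three labels and $u^{-1}u'$. Hence the path is a gadget.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:odd}]
Fix any balanced transversal. We construct the graphs $F_j$ of Lemma \ref{lem:ladder} in three steps.

\textbf{Step 1: splitting the labels and the vertices.} Identify $v_j\in V$ with the left coset $g_jH$. Then $G$ acts on $V$, with $W$ acting by translations and the stabilizer $H$ of $0$ acting linearly. Since $k$ acts as $v\mapsto-v$, each orbit of $H$ on $V\setminus\{0\}$ is closed under negation and has even size. For $\alpha,\gamma$ in a common such orbit, let
\[
B(\alpha,\gamma)=\{g\in G: g\cdot0=\alpha,\ g^{-1}\cdot0=\gamma\}.
\]
If $g=wh$ with $w\in W$ and $h\in H$, and $g\cdot 0=\alpha$, then $g^{-1}\cdot0=h^{-1}\cdot(-\alpha)$ lies in the orbit of $\alpha$. So the sets $B(\alpha,\gamma)$ partition $G\setminus H$.

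Fix an even $j$. Write $d=d_j$, let $O$ be the orbit of $d$, and let $K$ be the subgroup of $G$ that fixes both $v_{j-1}$ and $v_j$. For $\alpha,\gamma\in O$ put
\[
X_\alpha=\{a\in G: a\cdot0=v_{j-1},\ a\cdot\alpha=v_j\},\qquad
Y_\gamma=\{b\in G: b\cdot0=v_j,\ b\cdot\gamma=v_{j-1}\}.
\]
For $h\in H$ we have $g_{j-1}h\in X_{h^{-1}\cdot d}$ and $g_jh\in Y_{-h^{-1}\cdot d}$. Thus the $X_\alpha$ and the $Y_\gamma$ partition $g_{j-1}H$ and $g_jH$ into right cosets of $K$, and
\begin{equation}\label{eq:where}
g_{j-1}\in X_d,\qquad g_j\in Y_{-d},\qquad g_{j-1}k\in X_{-d},\qquad g_jk\in Y_d.
\end{equation}
For $a\in X_\alpha$ and $b\in Y_\gamma$, an element $g$ lies in $B(\alpha,\gamma)$ exactly when $agb^{-1}$ fixes $v_j$ and $v_{j-1}$. Therefore
\begin{equation}\label{eq:block}
X_\alpha^{-1}Y_\gamma=a^{-1}Kb=B(\alpha,\gamma).
\end{equation}

\textbf{Step 2: sharing the labels among the pairs.} Let $O$ be an orbit of size $n$. Identify it with $\Z_n$ so that negation becomes addition of $n/2$. We use Walecki's decomposition \cite{Lucas}: the translates of the path
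\[
0,\ 1,\ -1,\ 2,\ -2,\ \ldots,\ n/2
\]
by $0,1,\ldots,n/2-1$ partition the edges of the complete graph on $\Z_n$. Each vertex is an end of exactly one of these Hamilton paths. Each path has exactly one edge of difference $n/2$, that is, one edge $\{\alpha,-\alpha\}$ of $O$.

For even $j$, let $P_j$ be the path that contains $\{d_j,-d_j\}$. These pairs partition $V\setminus\{0\}$, so every path of every orbit equals $P_j$ for exactly one $j$.

\textbf{Step 3: covering a pair by two cycles.} Return to the notation of Step 1, and let $P_j$ be $\alpha_1,\ldots,\alpha_n$. Arrange the $2n$ cosets of $K$ in the cyclic order
\[
X_{\alpha_1},\,Y_{\alpha_2},\,X_{\alpha_3},\,\ldots,\,Y_{\alpha_n},\ X_{\alpha_n},\,Y_{\alpha_{n-1}},\,\ldots,\,X_{\alpha_2},\,Y_{\alpha_1}.
\]
Here $X_\alpha$ and $Y_\gamma$ are consecutive exactly when $\{\alpha,\gamma\}$ is an edge of $P_j$, or $\alpha=\gamma$ is an end of $P_j$.

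The group $K$ is an intersection of two conjugates of $H$, so it contains the given non-cyclic normal $2$-subgroup. By Theorem \ref{th:systems}(1) it has a two-cycle system of length $2n\geq4$. Let $F_j$ be the graph obtained by placing this system on the cosets above, as in Lemma \ref{lem:place}, and forgetting the directions. By \eqref{eq:where}, the pairs $\{g_{j-1},g_j\}$ and $\{g_{j-1}k,g_jk\}$ join consecutive cosets, and the four cosets involved are distinct. Lemma \ref{lem:place}(2) lets us make these pairs edges of different cycles of $F_j$.

Now orient every edge of $F_j$ from $g_{j-1}H$ to $g_jH$. By Lemma \ref{lem:place}(1) and \eqref{eq:block}, the edges between consecutive cosets $X_\alpha$ and $Y_\gamma$ use each label in $B(\alpha,\gamma)$ once. By Step 2, each ordered pair $(\alpha,\gamma)$ from a common orbit occurs for exactly one $j$. So the union of the $F_j$ realizes $G\setminus H$, and Lemma \ref{lem:ladder} gives a gadget with ends $e$ and $k$.
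\end{proof}

\section{Proof of Theorem \ref{th:exceptional}}\label{sec:exceptional}
In each case we build a gadget with an edge that satisfies Lemma \ref{lem:open}.

\begin{proof}[Proof of part (1)]
As $G$ is not abelian, it has an element $a$ with $a^2\neq e$. Then $a\notin H$ and $a^2\in H$. We repeat the proof of Theorem \ref{th:four}, numbering the cosets so that $a\in Z_2$. We use the system $(f,f,f^{-1})$, where $f$ is a Singer cycle of $H$. One of its cycles consists of the vertices $(e,i)$, so we may take $t=e$ and any $s\neq e$.

Fix $c_3$. Since $|H|\geq4$, we can choose $s$ so that $u^{-1}u'=c_3^{-1}sc_3$ differs from $a^2$. In \eqref{eq:four}, the elements $u$ and $u'$ do not depend on $c_1$, while $y$ runs through $Z_2$ as $c_1$ runs through $Z_1$. Choose $c_1$ so that $y=ua$. The edge $\{y,u\}$ of the gadget then satisfies $yu^{-1}y=ua^2\in H\setminus\{u,u'\}$.
\end{proof}

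\begin{proof}[Proof of parts (2) and (3)]
Let $c\in G$ have order $p$. In part (2), put $M=H$ and choose $k\in H$ that does not commute with $c$. In part (3), choose an involution $k\in D$ and put $H=\langle k\rangle\times M$. In both parts $H$ is exceptional, $|M|\geq4$, and $H$ complements the odd factor $M\langle c\rangle/M$. We identify this factor with $\Z_p$ by sending $cM$ to $1$, and we use $\sigma(x)=1-x$.

For every balanced transversal, there are graphs $F_j$ as in Lemma \ref{lem:ladder}. In part (3) they come from the proof of Theorem \ref{th:odd}. In part (2) we have $C_G(k)=H$, so for even $j$ the elements $g_{j-1}kg_{j-1}^{-1}$ and $g_jkg_j^{-1}$ are distinct. Take a Singer cycle $f$ that sends the first to the second. Let $F_j$ be obtained by placing the system $(f,f)$ on the cosets $Hg_{j-1}$ and $Hg_j$, with representatives $g_{j-1}$ and $g_j$. One cycle of $F_j$ is $g_{j-1}\to g_j\to g_{j-1}$, and the other contains $g_{j-1}k\to g_jk$. The labels fill the cosets $d_j$ and $-d_j$, as required.

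So every balanced transversal gives a gadget with ends $e$ and $k$. It remains to find an edge $\{x,y\}$ with $xy^{-1}x\in H\setminus\{e,k\}$.

\emph{Suppose that $p\geq5$.} Choose $h\in M\setminus\{e,k\}$. We have $v_{p-1}=1/2$ and $d_1=d_{p-1}=1$. Take $u_1=u_{p-1}=hc$, and $u_j=c^{d_j}$ for all other $j$. Then $g_j=hc^{v_j}$ for $1\leq j\leq p-2$. The residues $1/3$ and $2/3$ are exchanged by $\sigma$, and neither equals $0$ or $1/2$. So $x=hc^{1/3}$ and $y=hc^{2/3}$ are joined by one of the edges added in Lemma \ref{lem:ladder}, and $xy^{-1}x=h$.

\emph{Suppose that $p=3$.} Take $g_1=c$ and $g_2=c^2$. For $h,m\in M$, the elements $x=hc$ and $y=mc^2$ satisfy
\begin{equation}\label{eq:three}
xy^{-1}x=h\,(mh)^c.
\end{equation}

In part (3) this equals $m$. The graph $F_2$ contains a perfect matching between $X_1=Mc$ and $Y_{-1}=Mc^2$, and only its edge $\{c,c^2\}$ is deleted. Any other edge of the matching has $m\neq e$. It also has $m\neq k$, because $k\notin M$.

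In part (2), the neighbours of $hc$ in $F_2$ are $f(h)c^2$ and $f^{-1}(h)c^2$. The product of the two corresponding values of \eqref{eq:three} is
\[
\varphi(h)=\big(f(h)f^{-1}(h)\big)^c.
\]
Since $f^2$ fixes only $e$, the map $\varphi$ is an automorphism of $H$. So at least two elements $h$ satisfy $\varphi(h)\notin\{e,k\}$, and none of them is $e$. Choose one with $hc\neq ck$. Then neither edge at $hc$ is deleted. As $\{e,k\}$ is a subgroup, at least one of the two values of \eqref{eq:three} lies outside it.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
We have proved Bailey's conjecture for every solvable group, by combining orthomorphisms whose composition has two cycles with gadgets that replace one edge of a terrace. We have not proved the whole conjecture. By \cite{MP} only finitely many groups are undecided, and we now know that all of them are non-solvable and have order at least $672$. Two things are missing before the present method can reach them.
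\begin{itemize}
\item \textbf{Two-cycle systems in non-solvable groups.} Theorem \ref{th:four} does not assume solvability, and Theorem \ref{th:odd} uses it only through Theorem \ref{th:systems}. Systems for non-solvable groups would therefore give new gadgets at once.
\item \textbf{Subgroups of odd index in almost simple groups.} Balanced transversals come from an abelian group that acts regularly on the cosets of $H$. Without one, we would need a Hamilton path through the cosets in which the odd edges and the even edges each use every double coset the right number of times.
\end{itemize}

\end{document}
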